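# Dispersion of Large Finite Energy Solutions of the Maxwell-Schrödinger and Maxwell-Pauli Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Maxwell-Schrödinger equation in $\mathbb R^3$ disperse in time average, at a logarithmic rate, for all data in the energy space. For the Maxwell-Pauli equation we prove dispersion in time average for all global strong solutions, and we construct a dispersing global weak solution for all finite energy data. In particular, these solutions contain no solitons or breathers, at any speed. To our knowledge, these are the first decay results for general large data for either system. The difficulty is that moving charges attract each other magnetically, and a non-relativistic wave function can move fast enough for this attraction to exceed the Coulomb repulsion. Without spin the proof uses a Morawetz estimate. With spin it combines the ergodic theorem, a virial identity up to the speed of light, and Cherenkov radiation beyond it.

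**Contents.** 1 Introduction · 2 The Physics · 3 Notations and formulas · 4 The momentum structure · 5 Morawetz estimates · 6 Charged media · 7 Rigidity · 8 Dispersion of charged media · 9 Dispersion with spin

## 1 Introduction

### 1.1 The equations

A charged wave function $u$ on $\mathbb R\times\mathbb R^3$ and the electromagnetic potentials $(V,A)$ that it generates satisfy, in Coulomb gauge and dimensionless units,

$$i\partial_tu=-\tfrac12\mathcal L_Au+Vu,\tag{1.1}$$
$$-\Delta V=\rho,\qquad \rho=|u|^2,\tag{1.2}$$
$$(\partial_t^2-\Delta)A=\mathbb PJ,\qquad \nabla\cdot A=0,\tag{1.3}$$
$$(u,A,\partial_tA)(0)=(u_0,A_0,A_1).\tag{1.4}$$

Here $\mathbb P$ is the Leray projection and $A_0,A_1$ are divergence free. We write $D=\nabla-iA$ and consider two models.

- In the **Maxwell-Schrödinger equation**, $u$ is scalar, $\mathcal L_A=D\cdot D$ and $J=\operatorname{Im}(\bar uDu)$.
- In the **Maxwell-Pauli equation**, $u$ is $\mathbb C^2$-valued, $\mathcal L_A=(\sigma\cdot D)^2$ and $J=\operatorname{Im}\langle u,Du\rangle+\frac12\nabla\times\langle u,\sigma u\rangle$, where $\sigma$ is the vector of Pauli matrices.

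The fields $E=-\nabla V-\partial_tA$ and $B=\nabla\times A$ solve Maxwell's equations

$$\partial_tE=\nabla\times B-J,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=\rho,\qquad\nabla\cdot B=0.\tag{1.5}$$

Let $K=|Du|^2$ in the first model and $K=|\sigma\cdot Du|^2$ in the second. The charge and the energy of the data are

$$Q=\int\rho\,dx,\qquad \mathcal E=\frac12\int\big(K+|E|^2+|B|^2\big)\,dx .$$

A *finite energy solution* is a distributional solution on $\mathbb R\times\mathbb R^3$ such that

$$N=\operatorname*{ess\,sup}_{t}\big(\|u\|_{H^1}+\|A\|_{\dot H^1}+\|\partial_tA\|_{L^2}\big)<\infty .$$

It is *strong* if also $u\in L^2_{\rm loc}(\mathbb R,H^2)$. We measure concentration by

$$\omega(t)=\sup_{y\in\mathbb R^3}\int_{|x-y|<1}|u(t,x)|^2\,dx .$$

### 1.2 Main results

The question is whether a large solution can be held together by its own field. We show that it cannot.

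Bejenaru and Tataru [2, Theorem 1] proved that the Maxwell-Schrödinger equation is globally wellposed in the following sense. Data in $H^2\times H^2\times H^1$ give a unique global solution, continuous with values in that space. Data in $H^1\times H^1\times L^2$ give a global solution which is the unique strong limit of such regular solutions. Charge and energy are conserved.

**Theorem 1 (Dispersion without spin).** *Let $(u,A)$ be the solution of the Maxwell-Schrödinger equation with arbitrary data in $H^1\times H^1\times L^2$. For all $t_0\in\mathbb R$ and $y\in\mathbb R^3$,*

$$\iint\frac{|u(t,x)|^4}{1+|t-t_0|+|x-y|}\,dx\,dt+\int_{\mathbb R}\frac{\omega(t)^4}{1+|t-t_0|}\,dt\le C(Q,\mathcal E).\tag{1.6}$$

*For $2<p<6$ and every bounded interval $I$,*

$$\frac1{|I|}\int_I\|u(t)\|_{L^p}\,dt\le\frac{C(Q,\mathcal E)}{\log(2+|I|)^{\theta/4}},\qquad\theta=\min\Big(\frac12-\frac1p,\ \frac3{2p}-\frac14\Big).\tag{1.7}$$

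*Moreover $u(t)\to0$ in $L^2_{\rm loc}$ as $t\to\pm\infty$.*

**Theorem 2 (Dispersion with spin).** *Let $2<p<6$.*

(i) *Every strong finite energy solution of the Maxwell-Pauli equation satisfies*

$$\sup_{|I|=L}\frac1L\int_I\|u(t)\|_{L^p}\,dt\longrightarrow0\qquad\text{as }L\to\infty.\tag{1.8}$$

*The convergence is uniform over solutions with a given bound on $N$.*

(ii) *For all data in $H^1\times\dot H^1\times L^2$, the Maxwell-Pauli equation has a finite energy solution satisfying (1.8). The convergence is uniform over data with given bounds on $Q$ and $\mathcal E$.*

**Corollary (No bound states).** *For the solutions in Theorems 1 and 2, $\|u(t)\|_{L^p}\to0$ along a set of times of density one. Thus no ball of fixed radius, moving along any path, retains a fixed positive charge for all large times.*

*Neither equation has a finite energy solution of the form $u=e^{-i\lambda t}f(x-vt)$, $A=a(x-vt)$ with $f\neq0$, for any $v\in\mathbb R^3$.*

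**Remark 1.** Decay in time average is the sense in which the RAGE theorem characterizes the continuous spectrum of a linear Hamiltonian. Here it holds uniformly in space and in the position of the time interval. We do not prove that $\|u(t)\|_{L^p}\to0$ without exceptional times, and we do not prove modified scattering. With spin we obtain no explicit rate, and we make no claim about weak solutions other than those constructed here.

**Remark 2.** The Coulomb repulsion is only just strong enough. If $Vu$ is replaced by $\kappa Vu$ in (1.1), with any $0\le\kappa<1$, the conservation laws prevent dispersion for suitable data (Proposition 1).

### 1.3 Long time behaviour of the Maxwell-Schrödinger equation

Guo, Nakamitsu and Strauss [9] constructed global weak solutions in 1995. Nakamura and Wada [20] obtained global regular solutions in 2007, and Bejenaru and Tataru [2] reached the energy space in 2009. With spin, weak solutions were constructed in 2020 by Kieffer [12], for a model without Coulomb self-interaction. In 2025 Germain, Mauser and Möller [6] did so for the Darwin and Poisswell approximations.

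The scattering theory of Tsutsumi [25], Shimomura [24] and Ginibre and Velo [7] constructs solutions with prescribed dispersive behaviour at infinity. It does not determine the behaviour of the solution with given initial data. Coclite and Georgiev [4] observed that there are no standing waves with $A=0$. On the other hand, Petersen and Solovej [22] found travelling waves for both models when the term $Vu$ is removed. For the Schrödinger-Poisson equation, where $A$ is absent, decay of large solutions is classical, cf. [10]. Time-averaged nonlinear RAGE arguments for that equation appear in Lenzmann and Lewin [15].

Theorem 1 uses the multiplier of Morawetz [18] and Lin and Strauss [16]; see Glassey and Strauss [8] for multiplier estimates for gauge fields. Its combination with approximate finite propagation follows Bourgain [3] and Nakanishi [21].

Theorem 2 follows the pattern of compactness and rigidity, as in Kenig and Merle [11], with an invariant measure in place of a minimal solution. Related compactness arguments modulo translations appear in [19, 23]. The virial step is a time-averaged form of Laue's theorem [14]. Radiation is used to constrain the asymptotic motion of a classical particle in [5, 13].

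### 1.4 Organization of the article

Section 2 describes the competing forces, and Section 3 fixes notation. Section 4 derives the momentum balance, from which Theorem 1 follows in Section 5. Section 6 states a dispersion theorem for a general class of charged media. It is proved in Sections 7 and 8. Section 9 deduces Theorem 2 and the Corollary.

## 2 The Physics

### 2.1 Charges in uniform motion

The speed of light is $1$ in our units. A charge distribution moving rigidly with velocity $|v|<1$ carries the fields

$$E=-\nabla\Phi+v\,(v\cdot\nabla)\Phi,\qquad B=v\times E,\qquad\big(-\Delta+(v\cdot\nabla)^2\big)\Phi=\rho.\tag{2.1}$$

The force on a comoving charge is $E+v\times B=-(1-|v|^2)\nabla\Phi$. The factor $1-|v|^2$ vanishes at the speed of light and is negative beyond it. Equation (1.1) imposes no speed limit, so the self-interaction is not repulsive in general.

### 2.2 Two obstructions to confinement

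The following picture guides the proof. A bound cluster at rest must have zero total stress. This is impossible, since the matter stress and the Maxwell stress both have positive trace. The argument extends to clusters of speed at most $1$.

A faster cluster escapes this obstruction, but it is resonant with free waves and must emit Cherenkov radiation. At long wavelengths this radiation depends only on the total charge and the mean velocity, so the internal structure of the cluster cannot suppress it.

## 3 Notations and formulas

### 3.1 Inequalities

We write $X\lesssim X'$ for $X\le CX'$, and $\mathcal B(y,r)$ for an open ball in $\mathbb R^3$. The space $\dot H^1$ is taken as a subspace of $L^6$.

Summing $\|u\|_{L^{10/3}}^{10/3}\lesssim\|u\|_{L^2}^{4/3}\|u\|_{H^1}^2$ over unit cubes gives Lions' inequality $\|u\|_{L^{10/3}}^{10/3}\lesssim\omega^{2/3}\|u\|_{H^1}^2$, cf. [17]. Interpolation with $L^2$ and $L^6$ yields, with $\theta$ as in (1.7),

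$$\|u\|_{L^p}\le C(\|u\|_{H^1})\,\omega^{\theta},\qquad 2<p<6.\tag{3.1}$$

Charge and energy control the $H^1$ norm in both models. Indeed, as in [6], the identity $\|\sigma\cdot\nabla u\|_{L^2}=\|\nabla u\|_{L^2}$ and the Sobolev inequality give

$$\|\nabla u\|_{L^2}\le\|K\|_{L^1}^{1/2}+\|A\|_{L^6}\|u\|_{L^3}\le\|K\|_{L^1}^{1/2}+C\|B\|_{L^2}\|u\|_{L^2}^{1/2}\|\nabla u\|_{L^2}^{1/2}.\tag{3.2}$$

### 3.2 Useful identities

The product $\langle\cdot,\cdot\rangle$ is antilinear in its first entry, and repeated indices are summed. With $D_t=\partial_t+iV$,

$$[D_t,D_k]=iE_k,\qquad[D_l,D_k]=-i\varepsilon_{lkm}B_m.\tag{3.3}$$

To treat both models together, put $\Pi_l=D_lu$ without spin and $\Pi_l=\sigma_l(\sigma\cdot D)u$ with spin. Since $\sigma_l\sigma_k=\delta_{lk}+i\varepsilon_{lkm}\sigma_m$,

$$J_l=\operatorname{Im}\langle u,\Pi_l\rangle,\qquad K=\langle\Pi_l,D_lu\rangle,$$

and (1.1) reads $D_tu=\frac i2D_l\Pi_l$. We also set

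$$j=\operatorname{Im}\langle u,Du\rangle,\qquad G=2J-j,\qquad Y_l=\tfrac12\operatorname{Re}\langle u,\Pi_l\rangle .$$

The currents $J$, $j$ and $G$ differ by curls.

For $v\in\mathbb R^3$, define

$$K_v=K-2v\cdot J+|v|^2\rho,\qquad w=\tfrac12\big(|E|^2+|B|^2\big),\qquad q_v=w-v\cdot(E\times B).$$

Then $K_v\ge0$, because $K_v$ is obtained from $K$ by replacing $D$ with $D-iv$. If $|v|\le1$ and $v$ is parallel to the third axis, then

$$q_v\ge\tfrac12\big(E_3^2+B_3^2\big).\tag{3.4}$$

In particular, $q_v$ is a convex quadratic form in $(E,B)$ whenever $|v|\le1$.

## 4 The momentum structure

### 4.1 Conservation laws

**Lemma 1.** *Let $A,V\in L^\infty_{\rm loc}\dot H^1$ be given, with $\partial_tA\in L^\infty_{\rm loc}L^2$. Let $u\in L^\infty_{\rm loc}H^1\cap L^2_{\rm loc}H^2$ solve (1.1). Then $\partial_t\rho+\nabla\cdot J=0$ and*

$$\partial_tj_k+\partial_l\operatorname{Re}\langle\Pi_l,D_ku\rangle-\partial_k\nabla\cdot Y=(\rho E+J\times B)_k.\tag{4.1}$$

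*Proof.* First, $\partial_t\rho=2\operatorname{Re}\langle u,D_tu\rangle=-\operatorname{Im}\langle u,D_l\Pi_l\rangle=-\nabla\cdot J$.

For arbitrary smooth $u,A,V$, the Leibniz rule and (3.3) give

$$\begin{aligned}
\partial_tj_k&=2\operatorname{Im}\langle D_tu,D_ku\rangle+\partial_k\operatorname{Im}\langle u,D_tu\rangle+\rho E_k,\\
-\operatorname{Re}\langle D_l\Pi_l,D_ku\rangle&=-\partial_l\operatorname{Re}\langle\Pi_l,D_ku\rangle+\tfrac12\partial_kK+(J\times B)_k,\\
\tfrac12\operatorname{Re}\langle u,D_l\Pi_l\rangle&=\nabla\cdot Y-\tfrac12K .
\end{aligned}$$

Under our assumptions, $D_lD_ku$, $\partial_tu$, $\rho$ and $J$ belong to $L^2_{\rm loc}L^2$. The three identities therefore extend by mollification. Substituting $D_tu=\frac i2D_l\Pi_l$ in the first and using the other two gives (4.1). ∎

If $E,B\in L^\infty_{\rm loc}L^2$ solve (1.5) with $\rho,J\in L^1_{\rm loc}L^2$, mollification also justifies the classical identity

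$$\partial_t(E\times B)_k+\partial_l\big(w\delta_{lk}-E_lE_k-B_lB_k\big)=-(\rho E+J\times B)_k.\tag{4.2}$$

Define the momentum density and the stress by

$$P=j+E\times B,\qquad T_{lk}=\operatorname{Re}\langle\Pi_l,D_ku\rangle+w\delta_{lk}-E_lE_k-B_lB_k .$$

By (4.1) and (4.2), strong solutions satisfy

$$\partial_tP_k+\partial_lT_{lk}=\partial_k\nabla\cdot Y.\tag{4.3}$$

Since $\operatorname{tr}T=K+w$, we also have the algebraic identity

$$\operatorname{tr}T-v\cdot P-v\cdot(G-v\rho)=K_v+q_v.\tag{4.4}$$

### 4.2 Weaker repulsion

If $Vu$ is replaced by $\kappa Vu$ in (1.1), the energy becomes $\mathcal E_\kappa=\mathcal E-\frac{1-\kappa}2\|\nabla V\|_{L^2}^2$. The charge and the momentum $\int P$ keep their form.

**Proposition 1.** *Let $0\le\kappa<1$ and $Q>0$. There are data of charge $Q$ with the following property. Every finite energy solution that conserves charge and momentum, and satisfies $\mathcal E_\kappa(t)\le\mathcal E_\kappa(0)$, has $\inf_t\|u(t)\|_{L^{12/5}}>0$.*

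*Proof.* For $|v|<1$, using $\int j=\int J$, we have

$$F:=\mathcal E_\kappa-v\cdot\!\int P+\tfrac12|v|^2Q=\int\Big(\tfrac12K_v+q_v-\tfrac{1-\kappa}2|\nabla V|^2\Big)\ge-C\|u\|_{L^{12/5}}^4 .$$

It suffices to find data with $F<0$. Take $f\in C_c^\infty$ of charge $Q$, and set

$$u_0=e^{iv\cdot x}R^{-3/2}f(x/R),\qquad A_0=\mathbb P(v\Phi),\qquad A_1=-(v\cdot\nabla)A_0 ,$$

with $\Phi$ as in (2.1). The initial fields are then those of (2.1). With the unitary Fourier transform,

$$\int q_v\,dx=\frac12\int\frac{(1-|v|^2)\,|\hat\rho(k)|^2}{|k|^2-(v\cdot k)^2}\,dk .$$

The integrand is bounded by $|\hat\rho|^2/|k|^2$. So, for $R=1$ and a fixed direction of $v$, the integral tends to zero as $|v|\to1$.

Fix $v$ with $\int q_v<\frac{1-\kappa}2\int|\nabla V|^2$. Both sides scale like $R^{-1}$, whereas $\int K_v$ scales like $R^{-2}$. Hence $F<0$ for large $R$. ∎

## 5 Morawetz estimates

In this section there is no spin, and constants may depend on $Q$ and $\mathcal E$.

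### 5.1 A priori estimate

Fix $y$ and let $r=|x-y|$. The subscripts $r$ and $\perp$ denote radial and tangential components about $y$.

**Lemma 2.** *For regular solutions and every $y\in\mathbb R^3$,*

$$\iint\frac{|D_\perp u|^2+E_r^2+B_r^2}{r}\,dx\,dt+2\pi\int_{\mathbb R}|u(t,y)|^2\,dt\le Q+2\mathcal E.\tag{5.1}$$

*Proof.* Let $h=(\delta^2+r^2)^{1/2}$. We test (4.3) with $\nabla h$, which is allowed because $P,T,Y\in L^\infty L^1$. Since $Y=\frac14\nabla\rho$,

$$\frac d{dt}\int\nabla h\cdot P=\int\partial_l\partial_kh\,T_{lk}-\frac14\int\rho\,\Delta^2h .$$

The Hessian of $h$ is $r^2h^{-3}$ times the tangential projection plus $\delta^2h^{-3}$ times the identity. The tangential trace of the Maxwell stress is $2w-|E_\perp|^2-|B_\perp|^2=E_r^2+B_r^2$. Therefore

$$\partial_l\partial_kh\,T_{lk}=\frac{r^2}{h^3}\big(|D_\perp u|^2+E_r^2+B_r^2\big)+\frac{\delta^2}{h^3}(K+w).$$

Moreover $-\Delta^2h=15\delta^4h^{-7}$ is an approximate identity of mass $8\pi$, and $u(t)$ is continuous. Finally $|\int\nabla h\cdot P|\le\frac12Q+\mathcal E$. Integrate in time and let $\delta\to0$, using Fatou's lemma. ∎

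### 5.2 Proof of Theorem 1

By strong approximation and Fatou's lemma, it suffices to prove the estimates for regular solutions. Put $\tau=1+|t-t_0|$.

*The weighted $L^4$ estimate.* Let $f=|u|$, so that $|\nabla_\perp f|\le|D_\perp u|$. On the sphere $S_r$ of radius $r$ about $y$, Ladyzhenskaya's inequality and the trace inequality give

$$\int_{S_r}f^4\lesssim\int_{S_r}f^2\ \int_{S_r}\Big(|\nabla_\perp f|^2+\frac{f^2}{r^2}\Big),\qquad\int_{S_r}f^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}\lesssim1 .$$

Thus

$$\iint\frac{f^4}{\tau+r}\lesssim\iint\frac{|D_\perp u|^2}r+\iint\frac{f^2}{r^2\tau}.$$

The first term is bounded by (5.1). In the second, the region $r^2\ge\tau$ contributes at most $Q\int\tau^{-2}dt$. The region $r^2<\tau$ contributes at most

$$\Big(\sup_x\int|u(t,x)|^2dt\Big)\int\frac{dx}{r^2\max(1,r^2)}\lesssim1,$$

again by (5.1). This bounds the first term of (1.6).

*Removing the centre.* Integrating that bound against $\rho(t_0,y)\,dy$ gives

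$$\int_{\mathbb R}\iint\frac{|u(t,x)|^4\rho(t_0,y)}{\tau+|x-y|}\,dx\,dy\,dt\lesssim1.\tag{5.2}$$

Fix $t$ with $\omega=\omega(t)>0$, and let $\mathcal B(z,1)$ carry charge $\omega$ at time $t$. Then $\int_{\mathcal B(z,1)}|u|^4\gtrsim\omega^2$.

Let $M=\frac12Q+\mathcal E$, so that $\|J\|_{L^1}\le M$, and put $R=2M\tau/\omega$. Test the continuity equation with a cutoff that equals $1$ on $\mathcal B(z,1)$, vanishes outside $\mathcal B(z,1+R)$ and has slope $1/R$. This gives

$$\int_{\mathcal B(z,1+R)}\rho(t_0,y)\,dy\ge\omega-\frac{M\tau}R=\frac\omega2 .$$

For $x\in\mathcal B(z,1)$ and $y\in\mathcal B(z,1+R)$ we have $\tau+|x-y|\lesssim\tau/\omega$. So the inner double integral in (5.2) is $\gtrsim\omega^4/\tau$, which completes the proof of (1.6).

*Averaged decay.* For $t\in I$ we have $\int_I\tau^{-1}dt_0\ge\log(1+|I|)$. Integrating (1.6) over $t_0\in I$, and using $\omega\le Q$ when $I$ is short, we obtain

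$$\frac1{|I|}\int_I\omega^4\,dt\lesssim\frac1{\log(2+|I|)} .$$

Now (3.1), (3.2) and Hölder's inequality give (1.7).

*Local decay.* For $0\le\phi\in C_c^\infty$, the function $t\mapsto\int\phi\rho$ is integrable by (5.1). It is Lipschitz by the continuity equation. Both bounds pass to limits of regular solutions, so this function tends to zero. ∎

With spin, the tangential trace of $T$ contains $\operatorname{Re}\langle\sigma\cdot Du,\sigma\cdot D_\perp u\rangle$, which has no sign. From now on we use only the full trace.

## 6 Charged media

We isolate the properties of a solution that survive weak limits.

**Definition.** A *charged medium of size $\Lambda$* is a tuple $U=(\rho,J,G,P,T,Y,E,B,e)$ on $\mathbb R\times\mathbb R^3$. Here $E,B\in L^2_{\rm loc}$, the other entries are Radon measures, and the following conditions hold.

- **(M1)** For every interval $I$, $e(I\times\mathbb R^3)\le\Lambda|I|$. We have $\rho\ge0$, and each of $\rho$, $|J|$, $|G|$, $|P|$, $|T|$, $|Y|$, $|E|^2+|B|^2$ is bounded by $e$. Also $2v\cdot J-|v|^2\rho\le e$ for all $v\in\mathbb R^3$.
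- **(M2)** The equations (1.5), (4.3) and $\partial_t\rho+\nabla\cdot G=0$ hold in distributions.
- **(M3)** For all $|v|\le1$, $\ \operatorname{tr}T-v\cdot P-v\cdot(G-v\rho)\ge q_v(E,B)$.

Let $\mathcal M_\Lambda$ be the set of such tuples, with the topology of distributions. It is invariant under space-time translations.

**Lemma 3.** *The tuples satisfying (M1) and (M3) form a compact metrizable space, and $\mathcal M_\Lambda$ is a closed subset of it.*

*Proof.* By (M1), the measures have locally bounded variation and $E,B$ are bounded in $L^2_{\rm loc}$. On such bounded sets, distributional convergence coincides with vague convergence and weak $L^2_{\rm loc}$ convergence respectively. This gives relative compactness and metrizability.

The only nonlinear expressions in the inequalities are total variations and the convex forms $|E|^2+|B|^2$ and $q_v$. They are weakly lower semicontinuous and stand on the smaller side. The equations in (M2) are linear in $U$. ∎

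By (M1), we can write $\rho=\rho_t\,dt$ and $J=\xi\rho$ with $|\xi|^2\rho\le e$. Maxwell's equations imply $\partial_t\rho+\nabla\cdot(\xi\rho)=0$. Hence $\rho_t(\mathbb R^3)$ is constant, and $\rho_t$ has a narrowly continuous representative [1, Lemma 8.1.2]. Put $\omega_U(t)=\sup_y\rho_t(\mathcal B(y,1))$.

**Theorem 3 (Dispersion of charged media).** *For every $\Lambda>0$,*

$$\lim_{L\to\infty}\ \sup_{U\in\mathcal M_\Lambda}\ \frac1L\int_0^L\omega_U(t)\,dt=0 .$$

## 7 Rigidity

For $v\in\mathbb R^3$ and $0<a<b$, let

$$\Gamma_{a,b}=\{(t,x):\ a|t|\le|x-vt|\le b|t|\}.$$

We say that a medium *travels with velocity $v$* if

$$\int_{\Gamma_{a,b}\cap\{|t|\ge1\}}\frac{de}{|t|}<\infty\qquad\text{for all }0<a<b.\tag{7.1}$$

For example, if $e=e_0(x-vt)$ with $e_0\in L^1$, this integral is at most $2\log(b/a)\int e_0$.

**Proposition 2.** *If $U\in\mathcal M_\Lambda$ travels with some velocity $v\in\mathbb R^3$, then for every $R>0$,*

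$$\lim_{L\to\infty}\frac1L\int_0^L\sup_{|y|\le RL}\rho_t(\mathcal B(y,3))\,dt=0 .$$

The proof occupies the rest of this section.

### 7.1 Large scale limits

For a measure $\nu$ on $\mathbb R\times\mathbb R^3$ and $\ell\ge1$, define $\nu_\ell$ by

$$\int f\,d\nu_\ell=\frac1\ell\int f(t/\ell,x/\ell)\,d\nu .$$

Then $e_\ell(I\times\mathbb R^3)\le\Lambda|I|$. By (7.1), for every $t_1>0$,

$$\int_{\Gamma_{a,b}\cap\{|t|\ge t_1\}}\frac{de_\ell}{|t|}=\int_{\Gamma_{a,b}\cap\{|t|\ge\ell t_1\}}\frac{de}{|t|}\longrightarrow0\qquad\text{as }\ell\to\infty.\tag{7.2}$$

Every sequence $\ell\to\infty$ has a subsequence along which $\rho_\ell,J_\ell,G_\ell,P_\ell,T_\ell,e_\ell$ converge vaguely. We mark the limits with a bar. Let $\delta_v$ be the measure $f\mapsto\int f(t,vt)\,dt$.

**Lemma 4.** *There is $m\ge0$ such that $\bar\rho=m\delta_v$ and $\bar J=\bar G=v\bar\rho$. Moreover $\bar T_{lk}=v_l\bar P_k$.*

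*Proof.* The measure $\bar e$ does not charge $\{t=0\}$. By (7.2) it is therefore carried by the line $x=vt$, and so are the other limits.

Rescaling (4.3) produces a factor $\ell^{-1}$ on its right-hand side. Hence each of the pairs $(\bar\rho,\bar J)$, $(\bar\rho,\bar G)$ and $(\bar P_k,\bar T_{\cdot k})$ solves an equation $\partial_t\nu_0+\partial_l\nu_l=0$. Testing with $(x_l-v_lt)\phi(t,x)$ gives $\nu_l=v_l\nu_0$. The equation then says that $\nu_0$ is constant along the line. ∎

### 7.2 Speeds up to the speed of light

*Proof of Proposition 2 for $|v|\le1$.* By Lemma 4, the rescaled left-hand side of (M3) tends vaguely to zero. Since $q_v\ge0$, it follows that

$$\frac1L\int_0^L\int_{|x|\le(R+1)L}q_v\,dx\,dt\longrightarrow0.\tag{7.3}$$

Choose the third axis parallel to $v$, and let $\epsilon>0$. In two dimensions, cutoffs of a fixed disc can have arbitrarily small Dirichlet integral. So there is a nonnegative $\phi=\phi_1(x_1,x_2)\phi_2(x_3)\in C_c^\infty$, equal to $1$ on $\mathcal B(0,3)$, with $\|(\partial_1\phi,\partial_2\phi)\|_{L^2}\le\epsilon$.

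For large $L$, almost every $t$ and all $|y|\le RL$, Gauss's law and (3.4) give

$$\rho_t(\mathcal B(y,3))\le-\int E\cdot\nabla\phi(x-y)\,dx\le\epsilon\Lambda^{1/2}+\|\partial_3\phi\|_{L^2}\Big(2\int_{|x|\le(R+1)L}q_v\,dx\Big)^{1/2}.$$

Average in $t$, apply (7.3), and let $\epsilon\to0$. ∎

### 7.3 Speeds above the speed of light

For $|v|>1$, Proposition 2 follows from the next lemma, which implies that $L^{-1}\rho\big([0,L]\times\mathcal B(0,(R+1)L)\big)\to0$.

**Lemma 5.** *If $|v|>1$, then $\rho_\ell\to0$ vaguely.*

*Proof.* We show that $m=0$ in Lemma 4.

*A test wave.* Let $H\in C_c^\infty(-1,1)$ be even and nonincreasing on $[0,1)$, with $H(0)>0$. With $r=|x|$, set

$$\psi(t,x)=\frac{H(r-t)-H(r+t)}r=-\frac1{2\pi}\int_{S^2}H'(t-n\cdot x)\,dn .$$

This is a smooth solution of $\Box\psi=0$, where $\Box=\partial_t^2-\Delta$. It is supported in $\big||x|-|t|\big|\le1$, and $|\psi|+|\nabla_{t,x}\psi|\lesssim(1+|t|)^{-1}$. With $a=\frac{|v|-1}2$, $b=|v|+2$ and $t_1=\max(1,1/a)$, we have

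$$\operatorname{supp}\psi\cap\{|t|\ge t_1\}\subset\Gamma_{a,b}.\tag{7.4}$$

*Absence of radiation.* We claim that for every $\ell\ge1$,

$$\int v\cdot\nabla\psi\,d\rho_\ell+\int\partial_t\psi\ v\cdot dJ_\ell=0.\tag{7.5}$$

Maxwell's equations give $\Box E=-\nabla\rho-\partial_tJ$. Let $E_\ell(t,x)=\ell^{3/2}E(\ell t,\ell x)$, so that $|E_\ell|^2\le e_\ell$. For $\Psi\in C_c^\infty$ we obtain

$$\ell^{1/2}\iint(v\cdot E_\ell)\,\Box\Psi\,dx\,dt=\int v\cdot\nabla\Psi\,d\rho_\ell+\int\partial_t\Psi\ v\cdot dJ_\ell.\tag{7.6}$$

Take $\Psi=\beta(t/L)\psi$, where $\beta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$, and let $L\to\infty$ with $\ell$ fixed. By (7.1) and (7.4), the function $(1+|t|)^{-1}$ is $e_\ell$-integrable on $\operatorname{supp}\psi$. By dominated convergence, the right-hand side of (7.6) tends to the left-hand side of (7.5).

The function $\Box\Psi$ is $O(L^{-2})$. It is supported in $\operatorname{supp}\psi\cap\{L\le|t|\le2L\}$, a set of measure $O(L^3)$. By the Cauchy-Schwarz inequality, the left-hand side of (7.6) is at most

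$$C\ell^{1/2}\Big(\int_{\Gamma_{a,b}\cap\{|t|\ge L\}}\frac{de_\ell}{|t|}\Big)^{1/2}$$

in absolute value. This tends to zero, which proves (7.5).

*The limit $\ell\to\infty$.* Split (7.5) using the cutoff $\beta(t/t_1)$. The outer part tends to zero by (7.2) and (7.4). The inner part has a continuous, compactly supported integrand, so Lemma 4 applies to it. Since the line $x=vt$ meets $\operatorname{supp}\psi$ only where $|t|\le t_1$, we get

$$0=m\int\big(v\cdot\nabla\psi+|v|^2\partial_t\psi\big)(t,vt)\,dt=m\,(|v|^2-1)\int(\partial_t\psi)(t,vt)\,dt .$$

The second equality holds because $\partial_t\psi+v\cdot\nabla\psi$ is a total derivative along the line. Finally,

$$\partial_t\psi=-\frac{H'(r-t)+H'(r+t)}r .$$

On the line we have $r\pm t\ge0$, so $\partial_t\psi$ is nonnegative there and not identically zero. Hence $m=0$. ∎

**Remark 3.** Lemma 5 uses neither (4.3) nor (M3). It therefore also excludes travelling waves faster than light for the systems without the term $Vu$, a possibility left open in [22].

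## 8 Dispersion of charged media

We prove Theorem 3 by producing, from a counterexample, a medium that contradicts Proposition 2.

We use the superposition principle [1, Theorem 8.2.1]. Let $(\nu_t)_{0\le t\le L}$ be a narrowly continuous family of probability measures on $\mathbb R^3$ that solves $\partial_t\nu+\nabla\cdot(\xi\nu)=0$, with $\iint|\xi|^2d\nu_t\,dt<\infty$. Then there is a probability measure on absolutely continuous paths satisfying $\dot\gamma=\xi(t,\gamma)$ almost everywhere, under which $\gamma(t)$ has law $\nu_t$ for every $t$.

*Proof of Theorem 3.* Suppose that $U^n\in\mathcal M_\Lambda$, $L_n\to\infty$ and

$$\frac1{L_n}\int_0^{L_n}\omega_{U^n}(t)\,dt\ge\delta>0 .$$

The total charges then satisfy $\delta\le Q_n\le\Lambda$. Fix $\zeta\in C_c(\mathcal B(0,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\mathcal B(0,2)$. Since $\iint\zeta(x-y)\,d\rho^n_t\,d\rho^n_t\ge\omega_{U^n}(t)^2$,

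$$\frac1{L_n}\int_0^{L_n}\iint\zeta(x-y)\,d\rho_t^n(x)\,d\rho^n_t(y)\,dt\ge\delta^2.\tag{8.1}$$

*The medium seen from one of its charges.* Let

$$X=\mathcal M_\Lambda\times\{\gamma\in C(\mathbb R,\mathbb R^3):\gamma(0)=0\},$$

with locally uniform convergence in the second factor. This is a Polish space. It carries the group of homeomorphisms

$$S_s(U,\gamma)=\big(U(s+\cdot\,,\gamma(s)+\cdot),\ \gamma(s+\cdot)-\gamma(s)\big).$$

The same formula defines an element of $X$ when $\gamma(0)\ne0$.

Apply the superposition principle to $\rho^n_t/Q_n$ on $[0,L_n]$, and extend the paths to $\mathbb R$ by constants. Choose $\gamma$ according to the resulting measure, and independently choose $s$ uniformly in $[0,L_n]$. Let $\mu_n$ be the law of $S_s(U^n,\gamma)$.

*An invariant measure.* By (M1), for every bounded interval $I$,

$$\int_X\int_I|\dot\gamma|^2\,dt\,d\mu_n\le\frac\Lambda\delta|I|.\tag{8.2}$$

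Lemma 3 and the Arzelà-Ascoli theorem show that $(\mu_n)$ is tight. Let $\mu$ be the limit of a subsequence. By lower semicontinuity, $\mu$ also satisfies (8.2). The total variation distance between $\mu_n$ and its image under $S_s$ is at most $2|s|/L_n$. So $\mu$ is invariant under every $S_s$.

Consider the function

$$Z(U,\gamma)=\int_0^1\int\zeta(x-\gamma(t))\,d\rho_t(x)\,dt .$$

It is bounded and continuous on $X$; the sharp time cutoff is harmless by (M1). By (8.1),

$$\int Z\,d\mu_n\ge\frac1{Q_nL_n}\int_1^{L_n}\iint\zeta(x-y)\,d\rho^n_t\,d\rho^n_t\,dt\ge\frac1\Lambda\Big(\delta^2-\frac{\Lambda^2}{L_n}\Big).$$

Therefore $\int Z\,d\mu>0$.

*Persistent concentration.* By Birkhoff's theorem for $S_1$, on a set of positive $\mu$-measure we have

$$\lim_{k\to\infty}\frac1k\int_0^k\int\zeta(x-\gamma(t))\,d\rho_t\,dt=\lim_{k\to\infty}\frac1k\sum_{i=0}^{k-1}Z\circ S_i>0.\tag{8.3}$$

*Asymptotic velocity.* By (8.2), the functions $g=\gamma(1)$ and $g^*=\sup_{[0,1]}|\gamma|$ are integrable. For $k\ge1$,

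$$\gamma(k)=\sum_{i=0}^{k-1}g\circ S_i,\qquad-\gamma(-k)=\sum_{i=1}^{k}g\circ S_{-i}.$$

The maps $S_1$ and $S_{-1}$ have the same invariant sets, so the two Birkhoff averages have the same limit $v=v(U,\gamma)$. Birkhoff's theorem also gives $g^*\circ S_k=o(|k|)$ almost surely. Hence, almost surely,

$$\gamma(t)/t\longrightarrow v\qquad\text{as }t\to\pm\infty.\tag{8.4}$$

*Summability of the tails.* Define a measure $\nu$ on $\mathbb R\times\mathbb R^3$ by

$$\int F\,d\nu=\int_X\int F(t,x-\gamma(t))\,de(t,x)\,d\mu .$$

Composing the inner integral with $S_s$ replaces $F(t,z)$ by $F(t-s,z)$. So $\nu$ is invariant under time translations. By (M1), $\nu=dt\otimes\nu_0$ with $\nu_0(\mathbb R^3)\le\Lambda$.

For every $z$, the integral of $dt/|t|$ over $\{t\neq0:a|t|\le|z|\le b|t|\}$ is at most $2\log(b/a)$. Consequently

$$\int_X\int_{\{|t|\ge1,\ a|t|\le|x-\gamma(t)|\le b|t|\}}\frac{de}{|t|}\,d\mu\le2\Lambda\log\frac ba .$$

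Almost surely, the inner integral is finite for all rational $0<a<b$. By (8.4), for large $|t|$ the set $\Gamma_{a,b}$ is contained in $\{\frac a2|t|\le|x-\gamma(t)|\le2b|t|\}$. So (7.1) holds almost surely.

*Conclusion.* Choose $(U,\gamma)$ satisfying (7.1), (8.3) and (8.4). For large $k$ we have $|\gamma(t)|\le(|v|+1)k$ on $[0,k]$. Proposition 2 with $R=|v|+1$ then contradicts (8.3). ∎

## 9 Dispersion with spin

### 9.1 Strong solutions

*Proof of Theorem 2(i).* Take the quantities of Sections 3 and 4, together with

$$e=\rho+K+|J|+|G|+|P|+|T|+|Y|+|E|^2+|B|^2.\tag{9.1}$$

Then (M1) holds with $\Lambda=\Lambda(N)$; its last inequality follows from $K_v\ge0$. Section 4.1 gives (M2), and (4.4) gives (M3). Theorem 3, time translation and (3.1) yield (1.8). ∎

### 9.2 Global solutions of a regularized equation

We construct weak solutions by regularization and compactness, as in [6, 9, 12]. We mollify the coupling, which keeps the error in the momentum balance small.

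Let $\varphi_\epsilon\ge0$ be a standard even mollifier supported in $\mathcal B(0,\epsilon)$, and write $\tilde f=\varphi_\epsilon*f$. Consider

$$i\partial_tu=-\tfrac12\mathcal L_{\tilde A}u+\tilde Vu,\qquad-\Delta V=\tilde\rho,\qquad\Box A=\mathbb P\tilde J,\tag{9.2}$$

with data $(\tilde u_0,A_0,A_1)$. The matter quantities $\Pi,J,j,G,K,Y$ are formed from $(u,\tilde A)$. The fields $E,B$ are formed from $(V,A)$.

**Lemma 6.** *The system (9.2) has a global solution with $u\in C(\mathbb R,H^k)$ for all $k$. It conserves charge and energy. For small $\epsilon$ it satisfies $N\le C(Q,\mathcal E)$.*

*Proof.* Fix $\epsilon$. For $(A,V)$ in a ball of $C([-t_1,t_1],\dot H^1)$, the coefficients $\tilde A,\tilde V$ are bounded together with all their space derivatives. The operator $\tilde A\cdot\nabla$ is skew-symmetric. The energy method therefore solves the linear equation for $u$, with

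$$\|u(t)\|_{H^k}\le e^{C_k|t|}\|u(0)\|_{H^k}.$$

For two pairs of potentials and $t_1\le1$, it gives

$$\|u-u'\|_{L^\infty H^1}\lesssim t_1\|u'\|_{L^\infty H^2}\,\|(A-A',V-V')\|_{L^\infty\dot H^1}.$$

The map $(u,A)\mapsto(\tilde\rho,\tilde J)$ is Lipschitz on bounded sets from $H^1\times\dot H^1$ to $L^{6/5}\times L^2$. Solving the Poisson and wave equations thus defines a contraction on a large ball when $t_1$ is small.

By Lemma 1, charge is conserved and $E,B$ solve (1.5) with sources $\tilde\rho,\tilde J$. By (3.3) and Maxwell's equations,

$$\frac d{dt}\frac12\int K=\int J\cdot\tilde E=\int\tilde J\cdot E=-\frac d{dt}\int w .$$

So the energy is conserved. It bounds the coefficients of the linear equation, so the $H^k$ norms grow at most exponentially and the solution is global. The initial energies tend to $\mathcal E$ as $\epsilon\to0$, and (3.2) gives the bound on $N$. ∎

### 9.3 Proof of Theorem 2(ii)

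Let $(u^\epsilon,A^\epsilon,V^\epsilon)$ be the solutions of Lemma 6.

*Compactness.* The functions $\partial_tu^\epsilon$ are bounded in $L^\infty H^{-1}$, and the $\partial_tA^\epsilon$ are bounded in $L^\infty L^2$. By the Aubin-Lions lemma, along a subsequence,

$$u^\epsilon\to u,\qquad A^\epsilon\to A,\qquad\tilde A^\epsilon\to A\qquad\text{in }C_{\rm loc}(\mathbb R,L^q_{\rm loc}),\quad q<6 .$$

Moreover $\nabla u^\epsilon$, $\nabla_{t,x}A^\epsilon$, $\nabla V^\epsilon$ and $\Pi^\epsilon$ converge weakly-$*$ in $L^\infty L^2$.

*Passing to the limit in the equation.* The products $\tilde A^\epsilon_l\Pi^\epsilon_l$, $\tilde V^\epsilon u^\epsilon$ and $\langle u^\epsilon,\Pi^\epsilon\rangle$ each have one strongly and one weakly convergent factor. The currents are bounded in $L^\infty L^{3/2}$, where $\mathbb P$ is continuous. Hence the limit is a finite energy solution of (1.1)–(1.3). It takes the data (1.4); for $\partial_tA$ this follows from the bound on $\partial_t^2A^\epsilon$ in $L^\infty H^{-1}_{\rm loc}$.

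*The limit is a charged medium.* Form the tuples $U^\epsilon$ using (9.1). They satisfy (M1) and (M3) with $\Lambda=\Lambda(Q,\mathcal E)$. By Lemma 3, a subsequence converges to a tuple $U$ that satisfies (M1) and (M3). Its entries $\rho,J,G,E,B$ are those of $(u,A)$. Maxwell's equations and the equation for $G$ pass to the limit.

It remains to check (4.3). By (4.1) and (4.2), $U^\epsilon$ satisfies (4.3) with the additional source

$$\mathcal R^\epsilon=\rho\tilde E-\tilde\rho E+J\times\tilde B-\tilde J\times B ,$$

where we omit the superscript $\epsilon$ on the right. For a test function $\phi$, Young's inequality gives

$$\begin{aligned}
\Big|\int\phi\,(f\tilde g-\tilde fg)\,dx\Big|&=\Big|\iint\varphi_\epsilon(x-y)\big(\phi(x)-\phi(y)\big)f(x)g(y)\,dx\,dy\Big|\\
&\le\epsilon\|\nabla\phi\|_{L^\infty}\|\varphi_\epsilon\|_{L^{6/5}}\|f\|_{L^{3/2}}\|g\|_{L^2}.
\end{aligned}$$

Here $\|\varphi_\epsilon\|_{L^{6/5}}\lesssim\epsilon^{-1/2}$. Since $\rho,J$ are bounded in $L^\infty L^{3/2}$ and $E,B$ in $L^\infty L^2$, we get $\mathcal R^\epsilon\to0$ in distributions.

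Thus $U\in\mathcal M_\Lambda$ and $\omega_U=\omega$. Theorem 3, time translation and (3.1) give (1.8). ∎

### 9.4 Proof of the Corollary

A bounded nonnegative function whose time averages tend to zero converges to zero along a set of density one. This gives the first assertion. The second follows from Hölder's inequality on the moving ball.

For a travelling wave, $\|u(t)\|_{L^p}$ is constant. The proof in Section 9.1 applies to strong solutions of both models, so it suffices to show that $f\in H^2$. The profile solves

$$\Delta f=2i(a+v)\cdot\nabla f+\big(|a|^2+2V-2\lambda\big)f-(\sigma\cdot B)f ,$$

where the last term is absent without spin. The right-hand side lies in $L^{3/2}+L^2$, so $f\in H^{3/2}$. Then $a\cdot\nabla f\in L^2$ and $|B||f|\in L^{7/4}$, which gives $f\in L^\infty$. The right-hand side is now in $L^2$, and $f\in H^2$. ∎
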